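\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\imi}{\rightsquigarrow}

\begin{document}

\title{An Elementary Proof that Powers of Quadratic Words are Determined by Measures on Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanany, Meiri and Puder proved that a word in a free group which is distributed like $x^d$, or like $[x,y]^d$, on all finite groups is an automorphic image of that word. We give a short proof which uses neither profinite groups nor random permutations, and does not assume the case of the primitive word $x$. It treats all powers of quadratic words at once. Finite quotients detect whether the right ideal generated by the mod $2$ Fox derivatives of a word is spanned by sums of at most two group elements, and a word with this property which is shortest in its orbit contains each generator at most twice.
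\end{abstract}

\tableofcontents

\section{Introduction}

Fix $r\ge1$ and a basis $x_1,\ldots,x_r$ of the free group $\F=\F_r$. We write $x,y$ for $x_1,x_2$, and $[x,y]=xyx^{-1}y^{-1}$. Given $w\in\F$ and a finite group $G$, choose a homomorphism $\varphi\colon\F\to G$ uniformly at random. The law of $\varphi(w)$ is the \emph{$w$-measure} on $G$.

Write $u\sim w$ if $u$ and $w$ lie in one orbit of $\Aut\F$. Precomposing with an automorphism permutes the homomorphisms $\F\to G$, so such words have the same measures. The converse was proposed in \cite{AV,Sha}.

\begin{conjecture}
Words $u,w\in\F$ whose measures agree on all finite groups satisfy $u\sim w$.
\end{conjecture}

\begin{defn}[\cite{HMP}]
A word $u\in\F$ is \emph{profinitely rigid} if the conjecture holds for $u$ and every $w\in\F$. It is \emph{universally profinitely rigid} if this remains so after adding any finite number of free generators to $\F$.
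\end{defn}

Puder and Parzanchevski \cite{PP} showed that $x$ is universally profinitely rigid by estimating the number of fixed points of random permutations. Wilton \cite{Wil18} deduced this from his construction of surface subgroups, and Garrido and Jaikin-Zapirain \cite{GJ} from the flatness of a completed group algebra and the theory of Dicks and Dunwoody. Our purpose is to give a simple proof of the following extension.

\begin{thm}[{Hanany--Meiri--Puder \cite[Theorem 1.4]{HMP}}]\label{thm:main}
Both $x^d$ and $[x,y]^d$ are universally profinitely rigid, for all $d\ge1$.
\end{thm}

The original proof combines the machinery of \cite{PP}, theorems of Khelif \cite{Khe} and Lubotzky on commutators and powers in finite quotients, and a theorem of Herfort and Ribes \cite{HR} on free profinite products. Later, Wilton \cite{Wil21} used surface subgroups of limit groups to treat the surface words that involve all $r$ generators, and Ascari and Fruchter \cite{AF} treated those that involve fewer. Jaikin-Zapirain, Souza and Zalesski \cite{JSZ} used profinite Bass--Serre theory to show that profinite rigidity is always universal, which gives another proof for $x^d$. The proof below relies on none of these results.

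Let $|w|_i$ be the number of occurrences of $x_i^{\pm1}$ in the reduced word $w$. Call $w$ \emph{quadratic} if $|w|_i\le2$ for all $i$. The words $x$ and $[x,y]$ are quadratic in every rank, so Theorem \ref{thm:main} is contained in the following statement.

\begin{thm}\label{thm:quadratic}
Let $r,d\ge1$ and let $u\in\F_r$ be quadratic. Then $u^d$ is profinitely rigid in $\F_r$.
\end{thm}

This statement also follows from \cite{PP,AF,HMP} taken together; our contribution is the proof. Apart from basic properties of free groups, we quote only the normal form for quadratic words, familiar from the classification of surfaces.

\begin{fact}[{\cite[Section I.7]{LS}}]\label{fact:standard}
The $\Aut\F$-orbit of a quadratic word contains one of the \emph{standard words}
\[
x_1,\qquad [x_1,x_2]\cdots[x_{k-1},x_k]\quad(0\le k\le r,\ k\text{ even}),\qquad x_1^2\cdots x_k^2\quad(1\le k\le r).
\]
\end{fact}

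By a \emph{finite quotient} we mean an epimorphism from $\F$ onto a finite group. Write $u\imi w$ if for every finite quotient $\varphi\colon\F\to Q$ there is a finite quotient $\psi\colon\F\to Q$ with $\psi(u)=\varphi(w)$. This relation depends only on the orbits of $u$ and $w$. It holds when $u$ and $w$ have the same measures (Lemma \ref{lem:epi}).

Let $K$ be the field with two elements. The \emph{weight} $\wt(a)$ of an element $a$ of a group algebra over $K$ is the size of its support. A subspace is \emph{binomial} if it is spanned by elements of weight at most $2$. The Fox derivatives $\partial_i\colon\F\to K[\F]$ \cite{Fox} are defined by $\partial_ix_j=\delta_{ij}$ and $\partial_i(gh)=\partial_ig+g\,\partial_ih$. Explicitly, $\partial_iw$ is the sum of those $p\in\F$ for which the edge from $p$ to $px_i$ lies on the geodesic from $1$ to $w$ in the Cayley tree. Thus $\wt(\partial_iw)=|w|_i$, and the right ideal
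\[
J_w=\partial_1w\cdot K[\F]+\cdots+\partial_rw\cdot K[\F]
\]
is binomial whenever $w$ is quadratic. The proof consists of three steps.

\begin{thm}\label{thm:transfer}
If $u\imi w$ and $J_u$ is binomial, then $J_w$ is binomial.
\end{thm}

\begin{thm}\label{thm:shortest}
If $w$ is a shortest word in its $\Aut\F$-orbit and $J_w$ is binomial, then $w$ is quadratic.
\end{thm}

\begin{thm}\label{thm:roots}
If $d\ge1$ and $u^d\imi w\ne1$, then $w=w_0^d$ for some $w_0\in\F$ with $u\imi w_0$.
\end{thm}

\begin{rem}
Several of the ideas come from earlier work.
\begin{enumerate}
\item The relation $\imi$ and Lemma \ref{lem:epi} are taken from \cite[Theorem 2.2]{HMP}. Theorem \ref{thm:roots} is a finite form of the reduction to roots in \cite[Section 4]{HMP}, with a different proof.
\item The earlier argument closest to ours is that of \cite{GJ}, which also passes from finite quotients to derivations with values in the group algebra. The separability of finitely generated right ideals (Lemma \ref{lem:hall}) is due to Rosenmann and Rosset \cite{RR}. Extending partial actions, as we do there and in Section \ref{sec:powers}, is the method of M.~Hall \cite{Hall}.
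\item Theorems \ref{thm:transfer} and \ref{thm:shortest} show that the orbit of $w$ contains a quadratic word if and only if $J_w$ is binomial. We have not found this criterion in the literature. It parallels Umirbaev's criterion for primitivity \cite{Umi}; see also \cite{Shp}.
\item Lemma \ref{lem:whitehead} is the easy half of Whitehead's theory \cite{Whi}. For its reading in terms of minimal cuts see \cite{RVW}, and for line patterns in the Cayley tree see \cite{CM}.
\end{enumerate}
Our method does not give the fixed point estimates of \cite{PP,HMP}, nor their further conclusion that symmetric groups alone suffice for $x^d$.
\end{rem}

\subsection*{Reducing Theorem \ref{thm:quadratic} to Theorems \ref{thm:transfer}, \ref{thm:shortest} and \ref{thm:roots}}

Let $u$ be quadratic and let $w$ have the same measures as $u^d$. If $w=1$ then $u^d=1$, as $\F$ is residually finite. Otherwise, Lemma \ref{lem:epi} and Theorem \ref{thm:roots} give $w=w_0^d$ with $u\imi w_0$. Let $w_1$ be a shortest word in the orbit of $w_0$. Then $J_{w_1}$ is binomial by Theorem \ref{thm:transfer}, so $w_1$ is quadratic by Theorem \ref{thm:shortest}. By Fact \ref{fact:standard}, each of the orbits of $u$ and $w_0$ contains a standard word. Distinct standard words are never related by $\imi$ (Corollary \ref{cor:standard}). Hence $u\sim w_0$, and so $u^d\sim w$. \qed

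\subsection*{Paper organization}

Section \ref{sec:quotients} follows the ideal $J_w$ into finite quotients and back, and proves Theorem \ref{thm:transfer}. Section \ref{sec:lines}, which involves no finite groups, proves Theorem \ref{thm:shortest}. Theorem \ref{thm:roots} is proved in Section \ref{sec:powers}.

\section{Finite quotients and the proof of Theorem \ref{thm:transfer}}\label{sec:quotients}

\subsection{From measures to ideals}

\begin{lem}\label{lem:epi}
If the measures of $u$ and $w$ agree on all finite groups, then $u\imi w$.
\end{lem}

\begin{proof}
Let $E_w(G,g)$ count the epimorphisms $\F\to G$ that send $w$ to $g$. The number of homomorphisms $\F\to G$ that send $w$ to $g$ is $\sum_{H:\,g\in H\le G}E_w(H,g)$. This number is the same for $u$, so $E_u(G,g)=E_w(G,g)$ by induction on $|G|$.
\end{proof}

Let $\varphi\colon\F\to Q$ be a finite quotient, extended linearly to $K[\F]\to K[Q]$. Write $\nabla g$ for the row vector $(\partial_1g,\ldots,\partial_rg)$. Following Magnus \cite{Mag}, consider the finite group $K[Q]^r\rtimes Q$, with product $(c,q)(c',q')=(c+qc',qq')$. By the product rule for $\partial_i$, the map
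\begin{equation}\label{eq:magnus}
\widetilde\varphi(g)=\bigl(\varphi(\nabla g),\varphi(g)\bigr)
\end{equation}
is a homomorphism from $\F$ to this group. We denote its image by $\widetilde Q$.

\begin{lem}\label{lem:ideals}
If $u\imi w$, then for every finite quotient $\varphi\colon\F\to Q$ there is a finite quotient $\psi\colon\F\to Q$ with $\psi(J_u)=\varphi(J_w)$.
\end{lem}

\begin{proof}
Choose an epimorphism $\eta\colon\F\to\widetilde Q$ with $\eta(u)=\widetilde\varphi(w)$. Its second coordinate is an epimorphism $\psi\colon\F\to Q$. Let $P$ be the $r\times r$ matrix over $K[Q]$ whose $i$th row is the first coordinate of $\eta(x_i)$. Then
\[
\eta(g)=\bigl(\psi(\nabla g)P,\psi(g)\bigr)\qquad(g\in\F),
\]
because both sides are homomorphisms that agree on the generators. The first coordinates of $\widetilde\varphi(x_1),\ldots,\widetilde\varphi(x_r)$ form the standard basis of the left module $K[Q]^r$, and $\eta$ attains these elements. So the endomorphism $c\mapsto cP$ of this finite module is onto, and $P$ is invertible. As $\varphi(\nabla w)=\psi(\nabla u)P$, the entries of $\varphi(\nabla w)$ and of $\psi(\nabla u)$ generate the same right ideal.
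\end{proof}

\begin{cor}\label{cor:standard}
If $u$ and $w$ are standard words and $u\imi w$, then $u=w$.
\end{cor}

\begin{proof}
Two epimorphisms $\F\to Q=(\Z/2)^r$ differ by an automorphism of $Q$. So if $\varphi$ is one of them, Lemma \ref{lem:ideals} shows that $\varphi(J_u)$ and $\varphi(J_w)$ have the same codimension in $K[Q]$. For the word $x_1$ this codimension is $0$. For $[x_1,x_2]\cdots[x_{k-1},x_k]$ and for $x_1^2\cdots x_k^2$, the non-zero entries of $\varphi(\nabla\,\cdot\,)$ are $1+\varphi(x_1),\ldots,1+\varphi(x_k)$ in some order, and the codimension is $2^{r-k}$. Finally, every epimorphism $\F\to(\Z/3)^r$ kills the first of these two words, and none kills the second.
\end{proof}

\subsection{From finite quotients back to the free group}

\begin{lem}\label{lem:hall}
Let $J$ be a finitely generated right ideal of $K[\F]$ and let $S\subset\F$ be finite. There is a finite quotient $\varphi$ such that every $a\in K[\F]$ supported on $S$ with $\varphi(a)\in\varphi(J)$ lies in $J$.
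\end{lem}

\begin{proof}
Enlarge $S$ to a ball around $1$ that supports a generating set of $J$. Write $\bar a$ for the class of $a$ in $K[\F]/J$, and let $V$ be the finite space spanned by $\{\bar g:g\in S\}$. Right multiplication by $x_i$ restricts to a linear isomorphism $V\cap Vx_i^{-1}\to Vx_i\cap V$. Extend each of these to a linear automorphism of $V$. This defines a right action $*$ of $\F$ on $V$, in which $v*z=vz$ whenever $z=x_i^{\pm1}$ and $v,vz\in V$.

By induction on length, $\bar1*g=\bar g$ for $g\in S$. So $\bar1*a=\bar a$ for all $a$ supported on $S$, and in particular $\bar1*J=0$. Let $\varphi$ be the quotient of $\F$ by the kernel of this action. If $a$ is supported on $S$ and $\varphi(a)\in\varphi(J)$, then $\bar a=\bar1*a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $a\in J_w$ have support $S$, and choose $\varphi\colon\F\to Q$ by applying Lemma \ref{lem:hall} to $J_w$ and $S$. By Lemma \ref{lem:ideals}, $\varphi(J_w)=\psi(J_u)$ is binomial. Hence $K[Q]/\varphi(J_w)$ is obtained from $K[Q]$ by identifying some elements of the basis $Q$ and setting some to zero. The distinct non-zero images of group elements in this space are therefore linearly independent.

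The images of the elements of $S$ add up to zero. So $S$ splits into singletons $\{g\}$ with $\varphi(g)\in\varphi(J_w)$ and pairs $\{g,h\}$ with $\varphi(g+h)\in\varphi(J_w)$. By the choice of $\varphi$, these elements $g$ and $g+h$ lie in $J_w$, and their sum is $a$.
\end{proof}

\section{Lines in the Cayley tree and the proof of Theorem \ref{thm:shortest}}\label{sec:lines}

In this section $w\ne1$ is a shortest word in its orbit. In particular, it is cyclically reduced.

\subsection{Whitehead's inequality}

Each of the $|w|$ pairs $st$ of cyclically consecutive letters of $w$ gives a \emph{turn} $\{s^{-1},t\}$. For disjoint sets of letters $A$ and $B$, let $n(A,B)$ count, with multiplicity, the turns that have one letter in each set.

\begin{lem}\label{lem:whitehead}
If $\{x_1^{\pm1},\ldots,x_r^{\pm1}\}=\{z\}\sqcup A\sqcup B$ and $z^{-1}\in B$, then $n(A,\{z\})\le n(A,B)$.
\end{lem}

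\begin{proof}
Let $\chi$ be the indicator function of $A$. The rule $\theta(t)=z^{\chi(t)}\,t\,z^{-\chi(t^{-1})}$ on letters defines an automorphism of $\F$ that fixes $z$. Up to conjugation, $\theta(w)$ is obtained by inserting $z^{\chi(t)-\chi(s^{-1})}$ between all cyclically consecutive letters $s,t$ of $w$. This inserts one letter for each turn counted by $n(A,B)$ or by $n(A,\{z\})$. In the latter case we insert $z$ just after a letter $z^{-1}$ of $w$, or $z^{-1}$ just before a letter $z$ of $w$. These cancelling pairs are disjoint. So a conjugate of $\theta(w)$ has length at most $|w|+n(A,B)-n(A,\{z\})$, and this length is at least $|w|$.
\end{proof}

\subsection{Counting odd lines}

Let $T$ be the Cayley tree of $\F$. To every coset $h\langle w\rangle$ attach a \emph{line}: the bi-infinite geodesic through the vertices $hw^k$, $k\in\Z$, which spells $\cdots www\cdots$. Lines of different cosets are counted separately, even when they trace the same geodesic.

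At a vertex $g$, name the edge joining $g$ to $gt$ by the letter $t$. There is one line through $g$ for each of the $|w|$ positions in the cyclic word $w$, and its two edges at $g$ form the turn at that position. In particular, every edge labelled $x_j$ lies on exactly $|w|_j$ lines.

Given a finite set $C$ of edges, call a geodesic \emph{odd} if it contains an odd number of edges of $C$.

\begin{prop}\label{prop:cut}
If $C$ contains an odd number of edges labelled $x_j$, then at least $|w|_j$ lines are odd.
\end{prop}

\begin{proof}
The edges labelled $x_j$ are partitioned into bi-infinite geodesics, so one of these, say $\Lambda$, is odd. Fix an edge $e_0$ of $\Lambda$. We change $C$ step by step, keeping $\Lambda$ odd and never increasing the number of odd lines, until $C\subseteq\{e_0\}$. At that point $C=\{e_0\}$, since $\Lambda$ is odd, and exactly $|w|_j$ lines are odd. This will prove the proposition.

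The \emph{depth} of a vertex is its distance from $e_0$. At each vertex, call the edge that leads towards $e_0$ \emph{inward} (at the endpoints of $e_0$ this is $e_0$ itself), and call the other edges \emph{outward}. Every edge other than $e_0$ is outward at exactly one vertex. If $C\not\subseteq\{e_0\}$, let $g$ be a deepest vertex with an outward edge in $C$, and let $z$ be the name of its inward edge.

First, if the edge $z^{-1}$ at $g$ is in $C$, replace $C$ by its symmetric difference with the set of all edges at $g$. A bi-infinite geodesic contains $0$ or $2$ of these edges, so no parity changes. Now let $A$ and $B$ be the sets of outward edges at $g$ that are in $C$ and not in $C$, respectively. We have arranged that $z^{-1}\in B$.

Second, delete $A$ from $C$. If $\Lambda$ passes through $g$, it does so along $z$ and $z^{-1}$, so it stays odd. A line changes parity only if it turns at $g$ between $A$ and $B$, or between $A$ and $z$. Each of the $n(A,B)$ lines of the first kind met $C$ exactly once, because its edges not at $g$ are outward at vertices deeper than $g$. So these lines cease to be odd. At most $n(A,\{z\})$ lines become odd. By Lemma \ref{lem:whitehead}, the number of odd lines does not increase.

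Now no outward edge at $g$ is in $C$. The only other edge we may have changed is the inward edge at $g$, which is $e_0$ or is outward at a vertex of smaller depth. There are finitely many vertices of each depth, so the process terminates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shortest}]
The trivial word is quadratic, so let $w\ne1$ be as above, and fix $j$. Consider the surjective linear map
\[
D\colon K[\F]^r\to J_w,\qquad D(a_1,\ldots,a_r)=\sum_i\partial_iw\cdot a_i.
\]
As $J_w$ is binomial, $K[\F]^r$ is spanned by the tuples $a$ with $\wt(D(a))\le2$; note that these include $\ker D$. The linear functional $a\mapsto\wt(a_j)\bmod2$ is non-zero. Hence there is a tuple $a$ with $\wt(D(a))\le2$ and $\wt(a_j)$ odd.

Let $C$ consist of the edges from $g$ to $gx_i$, for all $i$ and $g$ such that $g^{-1}$ is in the support of $a_i$. It has an odd number of edges labelled $x_j$. The geodesic from $h$ to $hw$ consists of the edges from $hp$ to $hpx_i$, with $p$ in the support of $\partial_iw$. Such an edge is in $C$ exactly when $h^{-1}$ is in the support of $p\,a_i$. So this geodesic is odd exactly when $h^{-1}$ is in the support of $D(a)$.

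Each odd line contains an odd segment from $h$ to $hw$ with $h$ in its coset. Therefore at most $\wt(D(a))\le2$ lines are odd, and Proposition \ref{prop:cut} gives $|w|_j\le2$.
\end{proof}

\section{Powers and the proof of Theorem \ref{thm:roots}}\label{sec:powers}

We use the homomorphism (\ref{eq:magnus}) once more. The Cayley graph of a finite quotient $\varphi\colon\F\to Q$ has one edge from $q$ to $q\varphi(x_i)$ for each pair $(q,i)$. A vector in $K[Q]^r$ is thus a set of edges, and $\varphi(\nabla g)$ is the set of edges crossed an odd number of times by the path that starts at $1$ and spells $g$.

\begin{proof}[Proof of Theorem \ref{thm:roots}]
After conjugating, we may assume that $w=v^e$, where $e\ge1$ and $v$ is cyclically reduced and not a proper power. Let $\varphi_0\colon\F\to Q_0$ be any finite quotient. It suffices to show that $d\mid e$ and that some epimorphism $\F\to Q_0$ sends $u$ to $\varphi_0(v^{e/d})$, for then $w_0=v^{e/d}$ is as required.

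Put $m=de|Q_0|$ and draw a cycle with $m|v|$ edges that spells $v^m$. As $v$ is cyclically reduced, each generator defines a partial injection of the vertices. Extending these to permutations gives a right action of $\F$. Let $\varphi\colon\F\to Q$ be the quotient by the intersection of $\ker\varphi_0$ with the kernel of this action. The order $n$ of $\varphi(v)$ is a multiple of $m$.

Let $\gamma$ be the closed path in the Cayley graph of $Q$ that starts at $1$ and spells $v^n$. We claim that $\gamma$ is an embedded circle. Suppose that $p,p'$ are proper prefixes of $v^n$ with $|p|\le|p'|$ and $\varphi(p)=\varphi(p')$. They move the initial vertex of our cycle to the same place, so $|p|\equiv|p'|\pmod{|v|}$. Thus $p'=v^\ell p$ with $0\le\ell<n$ and $\varphi(v)^\ell=1$, whence $p=p'$. Since $\gamma$ does not backtrack, the claim follows. Identifying $\gamma$ with its set of edges, we get $\widetilde\varphi(v^n)=(\gamma,1)$.

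As $u^d\imi w$, there is an epimorphism $\eta\colon\F\to\widetilde Q$ with $\eta(u)^d=\widetilde\varphi(w)$. Write $\eta(u)=(c,q)$. This element commutes with $\widetilde\varphi(w)^{n/e}=(\gamma,1)$, which means that $q\gamma=\gamma$. So $q=\varphi(p)$ for a prefix $p$ of $v^n$, and the circle $\gamma$, read from $q$ in one of its two directions, spells $v^n$. In other words, $p^{-1}v^np=v^{\pm n}$ in $\F$. The normalizer of $\langle v^n\rangle$ in $\F$ is $\langle v\rangle$, so $q=\varphi(v)^k$ for some $k$.

Now $q^d=\varphi(v)^e$ gives $kd\equiv e\pmod n$. Since $d|Q_0|$ divides $n$, we conclude that $d\mid e$ and $k\equiv e/d\pmod{|Q_0|}$. The composition of $\eta$ with the projections $\widetilde Q\to Q\to Q_0$ is an epimorphism that sends $u$ to $\varphi_0(v)^k=\varphi_0(v^{e/d})$.
\end{proof}

\end{document}
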